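# One-variable equations over free associative algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the solution set of every monomial equation in one unknown over a free associative algebra, with arbitrary coefficients and over an arbitrary field. This removes the hypotheses on the field and the coefficients from Sela's theorem, and replaces his exponential bounds by linear and quadratic ones. We also prove that every system of polynomial equations in one unknown, monomial or not, is equivalent to a finite subsystem.

## 1. Introduction

Let $k$ be a field and $R=k\langle A\rangle$ the free associative algebra on a finite set $A$. A *monomial equation* in one unknown is an equation

$$u_0xu_1x\cdots xu_n=v_0xv_1x\cdots xv_m,\qquad u_i,v_j\in R\setminus\{0\},\tag{E}$$

whose two sides are distinct in $k\langle A,x\rangle$. Let $V\subseteq R$ be its solution set, and put

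$$\ell=\sum_i\deg u_i,\qquad \operatorname{Int}(s,t)=\{x\in R: sx=xt\}.$$

Call a nonscalar $s\in R$ *primitive* if its centralizer is $k[s]$.

### Previous results

The strongest result on (E) known to me is Sela's [7, Theorem 4.7]; numbering and statements follow the arXiv text. It assumes that:

- $k=\mathbb F_2$ and $n=m$;
- the top homogeneous part of every coefficient is a single square-free word;
- there is a solution of degree greater than $2\ell^2$, whose top word accounts for all the periodicity in the top words of the two sides.

It concludes that $V$ contains a space $\operatorname{Int}(s,t)$ with $d=\deg s\le\max_i\deg u_i$. It also shows that this space contains every solution of degree above a bound of the form $2^{d+3}+O(\ell^2)$.

Under assumptions on the top parts of $s,t$, Sela bounds the least degree of a nonzero element of $\operatorname{Int}(s,t)$ by $d(2^d+2)$ [7, Lemma 4.2]. He expects that the assumption on the coefficients can be dropped. Ongoing work with Atkarskaya on varieties over free algebras is announced in [8]. Over algebraically closed fields of characteristic zero, the condition $\operatorname{Int}(s,t)\ne0$ is characterized in [9, 10].

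### New results

**Theorem A.** *Let the field and the coefficients be arbitrary. If $n\neq m$, then $V$ is finite. If $n=m\ge1$, then $V$ is a finite union of linear subspaces of $R$, and exactly one of the following holds.*

**(I)** *Every solution has degree less than $2\ell^2$.*

**(II)** *There are primitive $s,t$ of the same degree $d\le\max_i\deg u_i$, and $w\ne0$, such that*

$$V=\operatorname{Int}(s,t)\cup kx_1\cup\dots\cup kx_r,\qquad \operatorname{Int}(s,t)=k[s]w=wk[t],$$

*where $r\ge0$, $\deg w<d^2$ and $\deg x_j<4d-2$.*

*Moreover, (II) holds if and only if there are nonscalar $s,t$ with $\operatorname{Int}(s,t)\neq0$ and rational functions $\rho_0,\dots,\rho_{n+1}\in k(z)^\times$ such that*

$$\rho_0=\rho_{n+1}=1,\qquad \rho_i(t)\,u_i=v_i\,\rho_{i+1}(s)\quad(0\le i\le n).\tag{1}$$

The relations (1) are read in a division algebra containing $R$, or equivalently after clearing denominators.

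Theorem A contains Sela's theorem. Examples in §5 show that the bound $d^2$ is asymptotically sharp, and that the threshold $2\ell^2$ is asymptotically sharp up to a factor of $2$.

The second theorem applies beyond monomial equations. It is a one-variable analogue of Guba's theorem for free groups and semigroups [4]. In [7, Corollary 1.2], Noetherianity is proved in any number of variables, but only for homogeneous solutions of homogeneous monomial systems.

**Theorem B.** *Over any field, every set of polynomial equations in one unknown with coefficients in $R$ has the same solutions in $R$ as some finite subset.*

I do not know whether the exceptional lines $kx_j$ in (II) ever occur. I do not obtain a parametrization of the solutions of non-monomial equations.

## 2. Standard facts

Write $\hat a$ for the top homogeneous part of $a$, and $R_{\le N}$ for the space of elements of degree at most $N$. We put $\deg0=-\infty$. Reversing words gives a *mirror image* of every statement below. The following facts are classical [1, 3].

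**(F1)** If $ab'=ba'\neq0$, all four elements are homogeneous, and $\deg a\ge\deg b$, then $a=bc$ and $a'=cb'$ for some $c$.

To see this, apply a linear functional that is nonzero on $b'$ to the last $\deg b'$ tensor factors. In particular, homogeneous left factors of equal degree of a nonzero homogeneous element are proportional.

**(F2)** (Cohn) If $aR\cap bR\ne0$, then $a=bc+r$ for unique $c,r$ with $\deg r<\deg b$. Moreover $aR+bR=gR$ for some $g$, and $aR\cap bR$ is generated by one element, of degree $\deg a+\deg b-\deg g$.

Indeed, if $\deg a\ge\deg b$, then (F1) gives $c$ with $\deg(a-bc)<\deg a$. Replacing $a$ by $a-bc$ changes neither $aR+bR$ nor $\{y:ay\in bR\}$, so induction applies.

For $x\ne0$, let $\mathbb I(x)$ be the subalgebra $\{a:ax\in xR\}$. By (F2), the algebra $\operatorname{End}(R/xR)=\mathbb I(x)/xR$ is finite-dimensional.

**(F3)** (Bergman) The centralizer of a nonscalar element is $k[s]$ for some $s$.

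Such an $s$ is primitive. If $s$ is primitive, every nonscalar element of $k[s]$ has centralizer $k[s]$.

**(F4)** (Malcev–Neumann) $R$ embeds in a division $k$-algebra $\mathbb D$.

**(F5)** If $\alpha,\beta\in k[z]$ are nonzero and coprime, $s$ is nonscalar and $\alpha(s)y=\beta(s)y'$, then $y=\beta(s)c$ and $y'=\alpha(s)c$ for some $c\in R$. This follows from Bézout's identity.

From now until the descent step in §5, **$k$ is algebraically closed**. Recall that a closed subset of projective space that misses a hyperplane is finite.

**(F6)** A nonzero $c\in R$ has finitely many left factors up to scalars.

Indeed, let $i+j=\deg c$. The condition $ab\in kc$ defines a closed subset of $\mathbb P(R_{\le i})\times\mathbb P(R_{\le j})$, whose first projection is closed. On this projection, the degree-lexicographic leading word of $a$ is always the prefix of length $i$ of the leading word of $c$. So the projection misses a hyperplane.

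## 3. Conjugating a fraction

Call $(u,v)$ a *coprime pair* if $uR\cap vR\ne0$ and $uR+vR=R$. Put $\phi=v^{-1}u\in\mathbb D$.

A nonzero $x\in R$ is *admissible* for $\phi$ if $uxR\cap vxR\neq0$. Equivalently, $x^{-1}\phi x=qp^{-1}$ for some nonzero $p,q\in R$. So the notion depends only on $\phi$.

If $\phi\notin k$, then by (F1) an invertible $k$-linear change of $(u,v)$ achieves $\deg u>\deg v$. This preserves coprimality, admissibility and $\max(\deg u,\deg v)$, and replaces $\phi$ by a Möbius transform. We call this *normalizing* the pair.

Lemmas 1 and 2 are forms of the Bergman–Cohn distributivity of factor lattices [3, Chapter 4]. We prove them directly.

**Lemma 1.** *The members of a coprime pair have no common nonscalar right factor.*

*Proof.* Suppose $u=ay$ and $v=by$ with $M=R/yR\neq0$. By (F2), the solutions of $ar_1=br_2$ are the pairs $(b'r,a'r)$ with $r\in R$, for some fixed $a',b'$. Define $\pi:R\to M\oplus M$ by $\pi(r)=(b'r,a'r)$.

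The map $\pi$ is onto. Given $r_1,r_2$, write $ar_1-br_2=ur_1'-vr_2'$. Then $(r_1-yr_1',\,r_2-yr_2')$ is a solution.

The kernel of $\pi$ is $\{r:ab'r\in uR\cap vR\}$. Since $uR\cap vR$ is a nonzero principal right ideal inside $ab'R$, the kernel is $cR$ for some $c\ne0$.

For each $\lambda\in k$ choose $r_\lambda$ with $\pi(r_\lambda)=(1,\lambda)$. Then $0\ne r_\lambda y\in cR$, so $cR+r_\lambda R$ is principal. These right ideals have distinct images under $\pi$, which contradicts (F6). ∎

**Lemma 2.** *Let $(u,v)$ be a coprime pair, let $x$ be admissible for $\phi=v^{-1}u$, and write $uxR+vxR=gR$.*

(a) *We have $\deg g=\deg x$. For all but finitely many $\lambda\in k$, left multiplication by $u+\lambda v$ induces an isomorphism $R/xR\to R/gR$.*

(b) *Write $ux=gu'$ and $vx=gv'$, and let $u'p=v'q$ generate $u'R\cap v'R$. Then $Rp+Rq=R$ and*

$$x^{-1}\phi x=v'^{-1}u'=qp^{-1},\qquad \deg u'=\deg q=\deg u,\qquad \deg v'=\deg p=\deg v.$$

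*Proof.* The pair $(u',v')$ is coprime. Put $a=u+\lambda v$ and $a'=u'+\lambda v'$, so that $ax=ga'$. Discard the value of $\lambda$, if any, for which $a=0$.

The right ideal $aR+gR$ is generated by a left factor of $g$. A factor that occurs for two values of $\lambda$ divides both $u$ and $v$, and so is a scalar. By (F6), $aR+gR=R$ for all but finitely many $\lambda$. The mirror argument, with Lemma 1 applied to $(u',v')$, gives $Rx+Ra'=R$ for all but finitely many $\lambda$.

Fix $\lambda$ with both properties. The element $ax$ lies in $aR\cap gR$, whose generator has degree $\deg a+\deg g$. Hence $\deg g\le\deg x$. Likewise $ga'\in Rx\cap Ra'$ gives $\deg x\le\deg g$. It follows that $aR\cap gR=axR$. Together with $aR+gR=R$, this proves (a).

The degree formulas in (b) follow from (a) and (F2). A common nonscalar right factor of $p,q$ could be cancelled from $u'p=v'q$. So there is none, and $Rp+Rq=R$ by the mirror image of (F2). ∎

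**Lemma 3.** *Fix a coprime pair $(u,v)$ and an integer $N$. As $x$ ranges over the admissible elements of degree at most $N$, the conjugate $x^{-1}\phi x$ takes finitely many values.*

*Proof.* We may assume that $\phi\notin k$ and that the pair is normalized. Consider the projective variety of triples $([x],[p:q],[u':v'])$ satisfying

$$uxp=vxq,\qquad u'p=v'q.$$

Here $x\in R_{\le N}$, the elements $q,u'$ lie in $R_{\le\deg u}$, and $p,v'$ lie in $R_{\le\deg v}$.

The elements $x$ that occur are exactly the admissible ones. By (F2) and the degree bounds, $(p,q)$ and $(u',v')$ are scalar multiples of the pairs in Lemma 2. In particular, $\deg v'=\deg v$, and $\hat v'$ is a right factor of $\hat v\hat x$.

By (F1), $\hat u=\hat v\sigma$ with $\deg\sigma>0$, and $\sigma\hat x=\hat x\tau$ for some $\tau$. So $\hat x$ is a left factor of $\sigma^N$. Therefore $\hat x$, and hence $\hat v'$, takes finitely many values up to scalars.

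Choose a linear functional that is nonzero on all these values of $\hat v'$. It defines a hyperplane missed by the closed set of points $[u':v']$ that occur. That set is therefore finite. ∎

The next lemma is a short consequence of Bergman's theorem; compare [7, Lemma 4.1] and [9, 10].

**Lemma 4.** *Let $s_1,t_1$ be nonscalar with $\operatorname{Int}(s_1,t_1)\ne0$. Then $\operatorname{Int}(t_1,s_1)\neq0$. Moreover, the centralizers of $s_1,t_1$ have generators $s,t$ such that*

$$\operatorname{Int}(s_1,t_1)=\operatorname{Int}(s,t)=k[s]w=wk[t],$$

*where $w$ is a nonzero element of least degree in this space. The generator $s$ may be prescribed.*

*Proof.* Take $0\ne x\in W=\operatorname{Int}(s_1,t_1)$. Since $\mathbb I(x)/xR$ is finite-dimensional, $\gamma(s_1)=xy$ for some nonzero polynomial $\gamma$ and some $y$. Then $xt_1y=s_1xy=xys_1$, so $0\neq y\in\operatorname{Int}(t_1,s_1)$.

It follows that $Wy$ is an ideal of the centralizer $k[s]$ of $s_1$. Hence $W=k[s]w$. By symmetry $W=wk[t_2]$, where $k[t_2]$ is the centralizer of $t_1$.

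Define $t\in k[t_2]$ by $sw=wt$. Then $wk[t]=k[s]w=W$, so $k[t]=k[t_2]$, and $W\subseteq\operatorname{Int}(s,t)$. If $s_1=\gamma_1(s)$, then $t_1=w^{-1}s_1w=\gamma_1(t)$. This gives the reverse inclusion. ∎

**Lemma 5.** *Let $s$ be primitive and $\phi\in k(s)\setminus k$. If $x$ is admissible for $\phi$, then $sx=xt$ for a primitive $t\in R$.*

*Proof.* Write $\phi=\alpha(s)/\beta(s)$ in lowest terms, and apply Lemma 2 to $(\alpha(s),\beta(s))$. For a suitable $\lambda$, the element $a=\alpha(s)+\lambda\beta(s)$ induces an isomorphism $R/xR\to R/gR$. The element $b=\beta(s)$ induces a homomorphism between the same modules.

Let $\tau\in\operatorname{End}(R/xR)$ be the second map followed by the inverse of the first. Since $ab=ba$, we have $\tau(ar+xR)=br+xR$ for all $r$.

There is a nontrivial relation $\sum_{i\le N}c_i\tau^i=0$. Applying it to $a^N+xR$ gives $\sum c_ia^{N-i}b^i\in xR$. This element of $k[s]$ is nonzero because $b/a\notin k$. Multiplying it by $s$ gives a nonscalar $\gamma(s)=xy$. Now $x\in\operatorname{Int}(\gamma(s),yx)$, and Lemma 4 applies. ∎

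**Lemma 6.** *If $s,s'\in\mathbb I(x)$ have degree at most $D$, and $\deg x\ge4D-2$, then $ss'=s's$.*

*Proof.* We may assume that $s,s'$ are nonscalar. We first prove the following claim.

> If $a,b\ne0$, $\deg(ay-by')<2D$ and $\deg y-\deg b\ge2D-2$, then $aR\cap bR\neq0$.

Use induction on $\deg a+\deg b$. The claim is clear if $a$ or $b$ is a scalar. Otherwise $\deg(ay)\ge2D$, so $ay$ and $by'$ have the same top part. Then $\deg y'-\deg a=\deg y-\deg b$, so by symmetry we may assume $\deg a\ge\deg b$. Choose $c$ with $\deg(a-bc)<\deg a$. If $a=bc$, we are done. Otherwise apply induction to $(a-bc)y-b(y'-cy)$.

Now write $x=sy+r$ with $\deg r<\deg s$, and $s'x=xt'$. Then

$$(s's)y-s(yt')=rt'-s'r$$

has degree less than $2D$, and $\deg y-\deg s\ge2D-2$. By the claim, $s'sR\cap sR\ne0$. Lemma 2(a), for the pair $(s',1)$ and the admissible element $s$, gives $s's\in sR$.

The same argument applies to $s-\lambda$. Hence $s's-ss'\in(s-\lambda)R$ for every $\lambda\in k$. By (F5) the commutator is divisible by arbitrarily long products of these factors, so it is zero. ∎

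## 4. The quadratic bounds

**Proposition 7.** *Let $(u,v)$ be a coprime pair with $\phi=v^{-1}u\notin k$, and put $D=\max(\deg u,\deg v)$. Let $x^\circ$ be admissible for $\phi$, and put*

$$\psi=(x^\circ)^{-1}\phi x^\circ,\qquad W=\{x\in R:\phi x=x\psi\}.$$

(a) *$W$ contains a nonzero element of degree less than $D^2$.*

(b) *If $\deg x^\circ\ge2D^2$, then $\phi\in k(s)$ for a primitive $s\in R$ of degree at most $D$.*

*Proof.* Normalize the pair; this changes neither $W$ nor $k(\phi)$. Put $\delta=\deg u-\deg v$, so that $1\le\delta\le D$, and put $B=\lfloor D^2/\delta\rfloor$. Take $p,q$ from Lemma 2, so that $W=\{x:uxp=vxq\}$.

Adjoin a central indeterminate $z$ of degree $0$, and put

$$U=u-zv,\qquad Q=q-zp,\qquad R_z=k(z)\otimes_k R.$$

Consider the $k[z]$-module

$$\mathcal H=\{(r,r')\in R[z]^2:\ \deg r,\deg r'<D,\ \ rQ=Ur'\}.$$

It is free, of some finite rank $\nu$. Define $\mathcal H'$ by interchanging $U$ and $Q$. Steps 1 and 2 use only the degrees of $u,v,p,q$, so they also apply to $\mathcal H'$.

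**Step 1: the coefficients lie in a small space.** Let $H\subseteq R^2$ be spanned by the $z$-coefficients of all elements of $\mathcal H$. We show that $\dim H\le B$. Put

$$\Phi(r,r')=ur'-rq,\qquad \Psi(r,r')=vr'-rp.$$

The equation defining $\mathcal H$ is $\Phi h=z\Psi h$. Comparing coefficients gives $\Phi H=\Psi H$. Call this space $G$.

Let $H_{<l}$ and $G_{<l}$ be the subspaces of elements of degree less than $l$, and put $c(l)=\dim H/H_{<l}$. Thus $c(l)=0$ for $l\ge D$. For $0\le l<D$, consider

$$\Phi:H/H_{<l}\longrightarrow G/G_{<l+D}.$$

The target is a quotient of $H/H_{<l+\delta}$, through $\Psi$. An element of the kernel of degree $i\ge l$ has a top part $(r_i,r_i')$ with $\hat ur_i'=r_i\hat q$. By (F1), such pairs form a space of dimension at most one for each $i<D$. Hence

$$c(l)\le D-l+c(l+\delta).$$

Iterating this inequality gives

$$\dim H\le\sum_{j\ge0}\max(D-j\delta,0)=\sum_{l=0}^{D-1}\bigl(\lfloor l/\delta\rfloor+1\bigr).$$

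The number $\delta(\lfloor l/\delta\rfloor+1)$ equals $\delta$ for $l<\delta$, and is at most $2l+1$ for $l\ge\delta$. So $\delta\dim H\le\delta^2+(D^2-\delta^2)=D^2$, as required.

**Step 2: a solution of small $z$-degree.** This is the usual count for the minimal indices of a Kronecker pencil.

The constant terms of elements of $\mathcal H$ form a space isomorphic to $\mathcal H/z\mathcal H$, and this space is killed by $\Phi$. Therefore

$$\dim G\le\dim H-\nu.\tag{2}$$

Suppose $\nu>0$, and let $\kappa$ be the least $z$-degree of a nonzero element of $\mathcal H$. Then $\Phi-z\Psi$ is injective on polynomials of $z$-degree less than $\kappa$ with coefficients in $H$. So $\kappa\dim H\le(\kappa+1)\dim G$. With (2), this gives

$$\nu(\kappa+1)\le\dim H\le B.\tag{3}$$

**Step 3: a long solution makes $W$ large.** For $x\in W$ we have $(vx)Q=U(xp)$. By (F2) over $k(z)$, we can write

$$vx=UX+r,\qquad \deg r<D.$$

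The top part $\hat u$ of $U$ does not involve $z$. So each step of the division stays in $R[z]$, and $X,r\in R[z]$.

Put $r'=xp-XQ$. Then $Ur'=rQ$, so $h_x=(r,r')$ lies in $\mathcal H$. The map $x\mapsto h_x$ is linear. It is injective, because a nonzero product $UX$ has positive $z$-degree. Thus $\nu\ge1$, and $\dim G<B$ by (2).

Put $x_0=x$, and write $X=\sum_{j\ge0}x_{j+1}z^j$ and $h_x=\sum_j(r_j,r_j')z^j$. Comparing coefficients gives

$$vx_j=ux_{j+1}+r_j,\qquad x_jp=x_{j+1}q+r_j'.\tag{4}$$

Consequently

$$ux_jp-vx_jq=\Phi(r_j,r_j')\in G.\tag{5}$$

Take $x=x^\circ$ and $J=\lfloor\deg x/\delta\rfloor$. By (4), $\deg x_j=\deg x-j\delta$ for $0\le j\le J$. So $x_0,\dots,x_J$ are linearly independent.

If $\deg x<D^2$, then (a) is immediate. Otherwise $J\ge B$, and the last $B$ of these elements have degree less than $B\delta\le D^2$. By (5), some nontrivial combination of them lies in $W$. This proves (a).

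If $\deg x\ge2D^2$, then $J\ge2B$, and (5) gives

$$\dim W\ge J+1-\dim G>B.\tag{6}$$

**Step 4: reversing the intertwiner.** We first show that $U$ and $Q$ are irreducible in $R_z$.

The quotient of $R[z]$ by any prime of $k[z]$ is a domain, so Gauss's lemma holds. A proper factorization of $U$ in $R_z$ would therefore give one in $R[z]$, with both factors of positive degree. Since $U$ is linear in $z$, one factor would lie in $R$. It would be a common left or right factor of $u$ and $v$, contradicting coprimality or Lemma 1. The mirror argument applies to $Q$.

Let $0\ne(r,r')\in\mathcal H$. By (F2) and irreducibility, $rR_z+UR_z=R_z$. The degree formula then gives $rR_z\cap UR_z=rQR_z$. So $r$ induces an isomorphism

$$R_z/QR_z\cong R_z/UR_z.$$

By division with remainder, the ranks of $\mathcal H$ and $\mathcal H'$ are the $k(z)$-dimensions of the two Hom spaces between these modules. Hence $\mathcal H'$ also has rank $\nu$.

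Apply (3) to $\mathcal H'$. We obtain $0\ne y=\sum_{i=0}^{\kappa}y_iz^i$ with

$$\deg y<D,\qquad yU\in QR_z,\qquad \nu(\kappa+1)\le B.$$

As above, $yR_z+QR_z=R_z$.

Since $\psi\notin k$, the element $\psi$ is transcendental over $k$. Make $\mathbb D$ a right $R_z$-module by the rule $\xi\cdot(f(z)a)=f(\psi)\xi a$, for $a\in R$. Then $1\cdot Q=q-\psi p=0$. It follows that

$$\eta=1\cdot y=\sum_i\psi^iy_i\ne0.$$

Moreover $0=1\cdot yU=\eta u-\psi\eta v$. In other words,

$$\psi(\eta v)=(\eta v)\phi.\tag{7}$$

**Step 5: proof of (b).** The space $\mathcal H/z^{\kappa+1}\mathcal H$ has dimension $\nu(\kappa+1)\le B$. By (6), some nonzero $x\in W$ has $r_0=\dots=r_\kappa=0$.

By (4), the element $w=\phi^{-\kappa-1}x$ satisfies $\phi^iw\in R$ for $0\le i\le\kappa+1$. It also satisfies $\phi w=w\psi$. Put

$$e=w\eta v=\sum_{i=0}^\kappa(\phi^iw)y_iv.$$

Both $e$ and $\phi e$ are nonzero elements of $R$. By (7), $\phi e=e\phi$, so they commute. They are not both scalars. By (F3) they lie in $k[s]$ for a primitive $s$, and so $\phi=(\phi e)e^{-1}\in k(s)$.

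Write $\phi=\alpha(s)/\beta(s)$. Then $u\beta(s)=v\alpha(s)$, so $\deg s$ divides $\delta$. Hence $\deg s\le D$. ∎

## 5. Proof of Theorem A

Assume $n\ge m$. For a nonzero solution $x$, put $\phi_0=1$ and, for $0\le i\le m$,

$$\phi_{i+1}=(v_0x\cdots xv_i)^{-1}(u_0x\cdots xu_i),\qquad \psi_i=x^{-1}\phi_ix.$$

Then

$$\phi_{i+1}=v_i^{-1}\psi_iu_i.\tag{8}$$

**Claim.** For $1\le i\le m$, the element $x$ is admissible for $\phi_i$, and $\phi_i=v^{-1}u$ for a coprime pair with

$$\deg u\le\sum_{j<i}\deg u_j,\qquad \deg v\le\sum_{j<i}\deg v_j.$$

Suppose $\phi_i=v^{-1}u$ with these degree bounds, as is the case for $i=1$. The equation reads $uxu_i\cdots u_n=vxv_i\cdots v_m$. So $uxR\cap vxR\ne0$, and by (F2) we can cancel a common left factor to make $(u,v)$ coprime. Lemma 2(b) and (8) give $\phi_{i+1}=(v'v_i)^{-1}(u'u_i)$, with the degree bounds required for $i+1$. This proves the claim.

**Solutions of bounded degree.** Fix $N$. By Lemma 3, (8) and induction, the list

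$$(\phi_1,\psi_1,\dots,\phi_m,\psi_m,\phi_{m+1})$$

takes finitely many values on nonzero solutions of degree at most $N$.

If $n>m$, all nonzero solutions have the same degree. For a fixed value $\phi_{m+1}=v^{-1}u$, the equation reads $uxu_{m+1}\cdots xu_n=v$. By (F6), its solutions lie on finitely many lines, and each line contains at most $n-m$ of them. So $V$ is finite.

From now on $n=m\ge1$, and a nonzero $x$ is a solution exactly when $\phi_{n+1}=1$. The solutions with a given list are precisely the nonzero elements of the subspace

$$\{x\in R:\phi_ix=x\psi_i\text{ for }1\le i\le n\}.$$

Thus $V\cap R_{\le N}$ is a finite union of subspaces. This settles case (I).

**The unbounded family.** Suppose $x^\circ\in V$ has degree at least $2\ell^2$, and let $\phi_i$ be its fractions. Comparing degrees gives $\sum\deg v_i=\ell$. If every $\phi_i$ were a scalar, (8) would make the two sides of (E) identical. So some $\phi_i$ is nonscalar.

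By the claim and Proposition 7(b), each nonscalar $\phi_i$ lies in $k(s_i)$ for a primitive $s_i$ of degree at most $\ell$. By Lemma 5, $s_i\in\mathbb I(x^\circ)$. Since $2\ell^2\ge4\ell-2$, Lemma 6 shows that the $s_i$ commute. So they all generate the same algebra $k[s]$.

Let $t$ be the primitive element with $sx^\circ=x^\circ t$, and put $d=\deg s=\deg t$. Write $\phi_i=\rho_i(s)$. Then $\psi_i=\rho_i(t)$, and (8) becomes (1).

Whenever (1) holds, every $x\in\operatorname{Int}(s,t)$ solves (E). To see this, start from $u_0=v_0\rho_1(s)$ and move the rational function to the right, using

$$\rho_i(s)xu_i=x\rho_i(t)u_i=xv_i\rho_{i+1}(s).$$

This also proves the "if" direction of the criterion, since a nonzero $\operatorname{Int}(s,t)$ contains elements of unbounded degree.

Lemma 4 gives $\operatorname{Int}(s,t)=k[s]w=wk[t]$. Proposition 7(a), applied to the pair $(s,1)$, gives $\deg w<d^2$.

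To bound $d$, let $e_i$ be the degree of the numerator of $\rho_i$ minus that of its denominator. By (1),

$$\deg u_i-\deg v_i=(e_{i+1}-e_i)d,\qquad e_0=e_{n+1}=0.$$

If some $e_i\ne0$, one of these differences is positive, so some $\deg u_i\ge d$. Otherwise $\deg u_i=\deg v_i$ for all $i$. The first nonscalar fraction $\phi_{i+1}$ is then a scalar multiple of $v_i^{-1}u_i$, and Proposition 7(b) gives $d\le\deg u_i$.

**The remaining solutions.** By (8), the first nonscalar fraction is the same for every nonzero solution. So Lemma 5 gives $sx\in xR$ for all $x\in V$.

The mirror argument gives a primitive $\tilde t$ of degree at most $\ell$ with $x\tilde t\in Rx$ for all $x\in V$. Write $x^\circ\tilde t=\tilde sx^\circ$. By Lemma 6, $\tilde s$ commutes with $s$. Hence $\tilde t$ commutes with $t$, and $k[\tilde t]=k[t]$. Thus every nonzero solution satisfies

$$sx=xt',\qquad s'x=xt$$

for some $s',t'\in R$ of degree $d$.

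Suppose $x\notin\operatorname{Int}(s,t)$, so that $s'\neq s$. Two elements with a nonzero intertwiner have the same leading coefficient and the same constant term, as one sees by comparing leading words and lowest homogeneous parts. So $s$, $t$ and $s'$ agree in both respects. Hence $s'$ is not of the form $\lambda s+\mu$, that is, $s'\notin k[s]$. Lemma 6 now gives $\deg x<4d-2$.

By Lemma 3 and its mirror image, only finitely many pairs $(s',t')$ arise from such solutions. Suppose $x$ and $x'$ give the same pair. Lemma 4 shows that $x'x^{-1}\in k(s)\cap k(s')$. Write

$$x'x^{-1}=\alpha(s)/\beta(s)=\alpha'(s')/\beta'(s')$$

in lowest terms, so that $\alpha(s)\beta'(s')=\beta(s)\alpha'(s')$. By (F5), $\beta'(s')=\beta(s)c$ and $\alpha'(s')=\alpha(s)c$. Since $\alpha'$ and $\beta'$ are coprime, $c$ is a scalar.

If $x'x^{-1}\notin k$, then $s'$ commutes with a nonscalar element of $k[s]$. This forces $s'\in k[s]$, a contradiction. So the remaining solutions form finitely many lines, and (II) holds.

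**Descent to an arbitrary field.** Apply the result over $\bar k$ and intersect the solution set with $R$. Finite sets stay finite, subspaces give subspaces, and a line gives a line or $0$.

Suppose $x^\circ\in V$ has degree at least $2\ell^2$. By Lemma 6, the pairs $(s',t')$ of degree at most $d$ with $s'x^\circ=x^\circ t'$ form the $\bar k$-span of $(1,1)$ and $(s,t)$. This space is defined by linear equations over $k$, so we may take $s,t\in R$.

The element $w$ is then a least-degree solution of linear equations over $k$, so it can be taken in $R$. If $\phi_i=v^{-1}u$ with $u,v\in R$, the numerator and denominator of $\rho_i$ solve the linear equation $u\beta(s)=v\alpha(s)$. So $\rho_i\in k(z)$. ∎

### Sharpness of the bounds

Let $b,c$ be distinct letters and $N\ge1$.

**Example 1.** Consider

$$(b^{N+1}c+1)\,x\,b=b\,x\,(cb^{N+1}+1),$$

for which $\ell=N+3$. It says $\phi x=x\psi$, where $\phi=b^Nc+b^{-1}$ and $\psi=cb^N+b^{-1}$.

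We have $\phi b^N=b^N\psi$. For $0\le j\le N$ the element $\phi^jb^N$ lies in $R$, because in its expansion each run of $b^{-1}$ has length at most $N$ and is followed by $b^N$. These are $N+1$ independent solutions, and the last has degree $N(N+2)=(\ell-3)(\ell-1)$.

Nevertheless the equation is of type (I). Otherwise $\phi\in k(s)$, and the mirror image of (F5) would put both members of the coprime pair $(b^{N+1}c+1,\,b)$ in $k[s]$. But they do not commute.

**Example 2.** Let $s=cb^N+b$ and $t=b^Nc+b$, so that $d=N+1$. Since $tb^N=b^Ns$, Lemma 4 gives $\operatorname{Int}(s,t)\ne0$. The element $t$ is primitive, because its leading word is not a proper power.

If $0\ne w\in\operatorname{Int}(s,t)$, then $b^Nw$ commutes with $t$, so $b^Nw=\gamma(t)$. Setting $c=0$ shows that $z^N$ divides $\gamma(z)$. Hence $\deg w\ge N(N+1)-N=(d-1)^2$.

## 6. Proof of Theorem B

We use noncommutative Taylor expansion about generic matrices, in the spirit of [6]. We also use the following theorem of D. E. Cohen [2], reproved in [5].

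> For fixed $P$, the ideals of $k[T_{i,l}:1\le i\le P,\ l\ge0]$ that are stable under all permutations of the index $l$ satisfy the ascending chain condition.

We may assume that $k$ is algebraically closed, since two systems that are equivalent over $\bar k\otimes R$ are equivalent over $R$. Put $F=k\langle A,y\rangle$, where $y$ is the unknown.

If the theorem fails, there are $f_1,f_2,\ldots\in F$ and $x_1,x_2,\ldots\in R$ with

$$f_i(x_j)=0\quad(i<j),\qquad f_j(x_j)\ne0.$$

Put $f=f_1$, and let $M$ be its total degree.

**Step 1: stabilization.** Let $\mathfrak a_c$ be the intersection of all ideals of $R$ of codimension at most $c$. Put

$$I_c(j)=\{h\in F_{\le M}:h(x_j)\in\mathfrak a_c\}.$$

By a diagonal argument, restrict $j$ to an infinite set on which, for each $c$, the number $\dim I_c(j)$ is eventually constant. These constants are nonincreasing in $c$, so they agree for all $c\ge n$, for some $n$.

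Enlarge $n$ so that it is nonzero in $k$ and $\mathfrak a_n\cap R_{\le M}=0$. Put $I_j=I_n(j)$. Then, for each $c$,

$$h(x_j)\in\mathfrak a_c\quad\text{for all large }j\text{ and all }h\in I_j.\tag{9}$$

**Step 2: the algebra of expansions.** Let $\omega$ be a primitive $n$-th root of unity. Let $S$ be generated by elements $\xi,\zeta$ with $\zeta\xi=\omega\xi\zeta$, and by central indeterminates $t_{a,i}$ for $a\in A$ and $1\le i\le n^2$.

The algebra $S$ is free over the central polynomial ring $Z=k[\xi^n,\zeta^n,t_{a,i}]$. A basis $e_1,\dots,e_{n^2}$ consists of the $\xi^\alpha\zeta^\beta$ with $0\le\alpha,\beta<n$. Every tensor product over $k$ of copies of $S$ and $S^{\rm op}$ is an iterated skew polynomial ring, and hence a domain.

Define $\sigma:R\to S$ by $\sigma(a)=\sum_it_{a,i}e_i$. Setting $\xi^n=\zeta^n=1$ and specializing the $t_{a,i}$ yields every homomorphism $R\to M_n(k)$. Hence $\ker\sigma\subseteq\mathfrak a_n$.

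Take new letters $\dot a$, one for each $a\in A$. Grade the free product $\mathcal T=S*_kk\langle\dot A\rangle$ by the number of new letters. Its component $\mathcal T_r$ is a direct sum of copies of $S^{\otimes(r+1)}$, one for each word of length $r$. Number the tensor slots $0,\dots,r$. Define

$$\iota:R\to\mathcal T,\qquad \iota(a)=\sigma(a)+\dot a.$$

This homomorphism is injective, as one sees from top components.

For every $r$ there is a $c$ such that

$$\iota(\mathfrak a_c)\ \text{vanishes in degrees}\le r.\tag{10}$$

Indeed, suppose $\iota(b)$ is nonzero in some degree $i\le r$. Choose a point $(\mathfrak m_0,\dots,\mathfrak m_i)$ of $Z^{\otimes(i+1)}$ at which one of its coordinates is nonzero, and put $\bar S=\prod_l S/\mathfrak m_lS$. Then $b$ has nonzero image in $\bar S*k\langle\dot A\rangle$ truncated above degree $r$. The dimension of that algebra is bounded in terms of $r$, $n$ and $|A|$, which proves (10).

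Let $\widehat{\mathcal T}_r$ be obtained from $\mathcal T_r$ by extending scalars from $Z^{\otimes(r+1)}$ to its fraction field. The product $\mathcal T_r\times\mathcal T_{r'}\to\mathcal T_{r+r'}$ is linear in the first factor for the slots $0,\dots,r$, and in the second for the slots $r,\dots,r+r'$. So it extends to these localizations, and $\widehat{\mathcal T}=\prod_r\widehat{\mathcal T}_r$ is an algebra containing $\mathcal T$.

For $Y\in\widehat{\mathcal T}$, write $h\mapsto h(Y)$ for the homomorphism $F\to\widehat{\mathcal T}$ that extends $\iota$ and sends $y$ to $Y$.

**Step 3: an implicit function.** For $h\in F$, write the part of $h(y+y')$ of degree $e$ in a new variable $y'$ as $h^{(e)}[y']$. Here $h^{(e)}\in F^{\otimes(e+1)}$, and

$$(c_0\otimes\dots\otimes c_e)[y']=c_0y'c_1\cdots y'c_e.$$

Define $\pi_j:F\to S$ by $\pi_j(h)=\sigma(h(x_j))$. By (9), (10) and $\ker\sigma\subseteq\mathfrak a_n$, for large $j$ we have

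$$I_j=F_{\le M}\cap\ker\pi_j\ni f.$$

Choose a nonzero $g_j\in I_j$ of least degree. It involves $y$, since $\sigma$ is injective on $R_{\le M}$. So $g_j^{(1)}\neq0$. Its tensor factors have degree less than $\deg g_j$, and $\pi_j$ is injective in those degrees. Therefore

$$\theta_j=(\pi_j\otimes\pi_j)\bigl(g_j^{(1)}\bigr)\ne0.$$

For $r\ge1$, the operator $\beta\mapsto\theta_j[\beta]$ on $\widehat{\mathcal T}_r$ acts on each summand as multiplication by a nonzero element of the domain $S^{\otimes r}\otimes S^{\rm op}$. It is an injective linear endomorphism of a finite-dimensional space, so it is invertible.

There is thus a unique $Y=Y^j\in\widehat{\mathcal T}$ with

$$Y_0=\sigma(x_j),\qquad g_j(Y)=0.$$

Indeed, the component of $g_j(Y)$ of degree $r\ge1$ is $\theta_j[Y_r]$ plus terms in $Y_0,\dots,Y_{r-1}$.

Fix $r$ and $i$. By (9) and (10), for large $j$ the element $\iota(x_j)$ satisfies the same recursion through degree $r$. So it agrees with $Y^j$ through degree $r$. Using (9) and (10) again, we obtain

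$$h(Y^j)_r=0\quad\text{for all large }j\text{ and all }h\in I_j\cup\{f_i\}.\tag{11}$$

**Step 4: uniformity in $r$ and $i$.** Choose a basis $h_{j,1}=g_j,h_{j,2},\dots,h_{j,q}$ of $I_j$. For large $j$, the number $q$ does not depend on $j$. Let $\mathbf z_j\in Z^P$ list the following data, with $P$ independent of $j$:

- the polynomial generators of $Z$;
- the coordinates of $\sigma(x_j)$ in the basis $e_1,\dots,e_{n^2}$;
- the coefficients of $h_{j,1},\dots,h_{j,q}$.

Let $\mathbf z_j^{(l)}$ be the copy of this list in slot $l$ of $Z^{\otimes\infty}$. Let $\mathfrak p_j\subseteq k[T_{i,l}]$ be the ideal of polynomials that vanish at $(\mathbf z_j^{(l)})_{l\ge0}$. It is stable under permutations of $l$.

Solve the recursion of Step 3 by Cramer's rule. Each coordinate of $h_{j,b}(Y^j)_r$ or $f_i(Y^j)_r$ is then computed from $\mathbf z_j^{(0)},\dots,\mathbf z_j^{(r)}$ by ring operations and divisions by nonzero determinants. The sequence of operations does not depend on $j$. So the coordinate vanishes exactly when a certain polynomial, independent of $j$, lies in $\mathfrak p_j$.

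By (11), each of these polynomials lies in $\bigcap_{j\ge j_0}\mathfrak p_j$ for some $j_0$. By Cohen's theorem, this ascending chain of ideals stabilizes. We can therefore fix one large $j$ such that $Y=Y^j$ satisfies

$$h(Y)=0\quad\text{for all }h\in I_j\cup\{f_1,f_2,\dots\}.\tag{12}$$

**Step 5: $Y=\iota(x_j)$.** Suppose that $\epsilon=\iota(x_j)-Y\ne0$. Let $\epsilon_\mu$ be its lowest nonzero component, so that $\mu\ge1$. Let $e$ be the least integer such that

$$\Theta=\pi_j^{\otimes(e+1)}\bigl(f^{(e)}\bigr)\ne0.$$

Such an $e$ exists: for $e=\deg_yf$, the tensor $f^{(e)}$ is a nonzero element of $R_{\le M}^{\otimes(e+1)}$. Also $e\ge1$, since $f\in I_j$.

For $i<e$, the tensor $f^{(i)}$ is a sum of pure tensors that each have a factor in $I_j$. By (12) it vanishes at $Y$. Taking the component of degree $e\mu$ in $0=f(Y+\epsilon)$ therefore gives

$$\Theta[\epsilon_\mu]=0.$$

Choose a word $w$ of length $\mu$ whose coefficient $\beta$ in $\epsilon_\mu$ is nonzero. For $1\le i\le e$, let $\beta_i$ be the copy of $\beta$ in the slots $(i-1)\mu,\dots,i\mu$. Place $\Theta$ in the slots $0,\mu,\dots,e\mu$. Use the multiplication of $S^{\rm op}$ in the slots $0,2\mu,4\mu,\dots$, and that of $S$ in all other slots.

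With these conventions, the coefficient of $w^e$ in $\Theta[\epsilon_\mu]$ is

$$(\beta_1\beta_3\cdots)\,\Theta\,(\beta_2\beta_4\cdots).$$

This is a product of nonzero elements in a central localization of a domain, so it is nonzero. This contradiction shows that $Y=\iota(x_j)$.

Finally, (12) gives $\iota(f_j(x_j))=f_j(Y)=0$. Since $\iota$ is injective, $f_j(x_j)=0$, contrary to the choice of $x_j$. ∎
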